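# A Short Proof of the Tie-Breaking Frontier in Colonel Blotto Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pollatos and Kontogiannis showed that the complexity of multiplayer winner-takes-all Colonel Blotto depends on how ties are resolved. If tied players are rewarded in full, a pure Nash equilibrium can be found in polynomial time. If they split the battlefield, finding an inverse-polynomial approximate equilibrium is PPAD-hard with five players.

We give a short, self-contained proof of this theorem. We first replace Blotto by simultaneous all-pay auctions with budgets. We then choose the scales of the reduction so that two elementary inequalities about each auction suffice, and no equilibrium bid distribution has to be determined. We also give brief proofs of the same authors' two hardness theorems for two players.

## 1 Introduction

In Borel's Colonel Blotto game [Bor53], the players divide their troops among battlefields, and each battlefield goes to the player who sends the most. With two players and common values the game is constant-sum, and equilibria can be computed in polynomial time [ADH+19]. For player-specific values, Bichler and Ghosh [BG26a] proved PPAD-hardness with a growing number of players. Pollatos and Kontogiannis [PK26] reduced that number to five, and Bichler and Ghosh [BG26b] have since reduced it to two.

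Both constant-player reductions determine the probabilities of individual bids on contested battlefields, and must control the resulting errors. This suggests the following question.

> **Question:** *Can hardness for five players be proved without solving the contests on the individual battlefields?*

**Main result.** We show that it can. The theorem we reprove is the tie-breaking frontier [PK26, Theorems 1.4 and 7.1], whose hardness half is the longest argument in that paper.

> **Theorem 1.1** (Abridged version of Theorem 4.1). *Consider winner-takes-all Blotto with player-specific values. Under full rewards, an exact pure equilibrium can be computed in polynomial time. Under equal splitting, computing an inverse-polynomial approximate equilibrium is PPAD-hard with five players.*

The only outside result used is the hardness of bimatrix games.

**What is simpler.** We make three changes to the proof in [PK26].

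1. That proof uses four banks of buffer fields and repairs the equilibrium in several rounds, estimating the regret after each. We use a single bank, in a general lemma that turns troops into money (Lemma 3.2). After that, the profile is never modified.
2. That proof solves a discrete all-pay auction exactly and proves the solution stable, using an auxiliary zero-sum game and a parity condition [PK26, Proposition 7.7]. We need only two upper bounds, which follow from looking at the lowest and highest bids (Lemma 4.4).
3. That proof uses the exact solution to compensate for payoffs from battlefields on which nobody bids. At our scales these payoffs are negligible, which is why upper bounds are enough.

**Related work.** The architecture of our reduction is due to [PK26]. This includes the five roles, the moment code, the rounding of bids, and the cancellation of additive terms. Our proof for full rewards is a condensed form of theirs. Reserve battlefields appear in [BG26a] and [PK26]. The link between Blotto and all-pay auctions is classical [Rob06, Har08, DJ23], as is bounding a bidder's profit through the lowest bid [BKV96].

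The theorems of [BG26b] are stronger than Theorem 1.1 in the number of players, and reach five players through an extension [BG26b, Corollary E.2]. Their reductions recover bid probabilities from one-troop payoff differences and use a zero-sum duality bound [BG26b, Lemmas 2.2 and 2.3]. We need neither tool. Our comparison with that paper is limited to these tools, and we do not recover its two- and three-player results.

## 2 Preliminaries

**Colonel Blotto games.**

**Definition 2.1** (Winner-takes-all Blotto). There are $K$ players and $k$ battlefields. Player $i$ has an integer budget $B_i\ge0$ and rational values $v_{if}\ge0$. She chooses nonnegative integer bids that sum to $B_i$, and earns $\sum_f v_{if}\cdot(\text{her share of }f)$. Only highest bidders have a positive share.

- Under *equal splitting*, each of $j$ highest bidders has share $1/j$. If all bids are zero, everyone has share $1/K$.
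- Under *full rewards*, each highest bidder has share $1$. If all bids are zero, either everyone or nobody is rewarded, according to a fixed convention.

The game is *normalized* if all payoffs lie in $[0,1]$.

A share is nondecreasing in the player's own bid and nonincreasing in the other bids.

**Definition 2.2** (Approximate equilibria). A mixed profile is an *$\varepsilon$-Nash equilibrium* ($\varepsilon$-NE) if no player can gain more than $\varepsilon$ by deviating. It is a *$\delta$-well-supported equilibrium* ($\delta$-WSNE) if every *supported* pure strategy, meaning one played with positive probability, is within $\delta$ of a best response. Mixed strategies are given as lists of pure strategies with rational probabilities.

**Background.**

**Theorem 2.3** ([CDT09]). *It is PPAD-hard to compute a $1/q$-NE of a bimatrix game with rational payoff matrices $A,A'\in[0,1]^{q\times q}$.*

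We assume that $q$ exceeds an absolute constant, since smaller games can be solved directly. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $q\to\infty$ and are uniform in everything else.

The next lemma is standard [DGP09, CDT09].

**Lemma 2.4** (Pruning). *Suppose there are at most five players, and each player's payoffs are efficiently computable and lie in an interval of length $\Lambda\ge1$. For $0<\delta\le1$, a $\delta^2/(50\Lambda)$-NE can be turned into a $\delta$-WSNE in polynomial time.*

*Proof.* Let $\eta=\delta^2/(50\Lambda)$. Delete every supported strategy that is more than $\delta/2$ worse than the player's best supported strategy, and renormalize. Each player loses probability at most $2\eta/\delta$, so the payoff of any pure strategy changes by at most $8\Lambda\eta/\delta$. The best supported strategy was within $\eta$ of optimal. Hence every survivor is now within $\delta/2+\eta+16\Lambda\eta/\delta\le\delta$ of optimal. ∎

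## 3 From Blotto to All-Pay Auctions

**Definition 3.1** (All-pay game). An *all-pay game* is a five-player equal-splitting Blotto game with two changes. Player $i$ may choose any bid vector $t$ with $|t|:=\sum_f t_f\le B_i$, and $|t|$ is subtracted from her payoff. We call its battlefields *items*.

> **Lemma 3.2** (Blotto simulates all-pay games). *Fix $\gamma>0$. Let $\Gamma$ be an all-pay game whose values and budgets sum to at most an integer $\Lambda\ge1$, and let $0<\delta\le1$. In time polynomial in $\Lambda$, $1/\delta$ and the size of $\Gamma$, one can construct a normalized five-player equal-splitting Blotto game with the same budgets, in which every $k^{-\gamma}$-NE yields a $\delta$-WSNE of $\Gamma$ in polynomial time.*

*Proof.* Let $\eta=\delta^2/(100\Lambda)$ and $M=\lceil\Lambda^2/\eta\rceil$. The battlefields are the items of $\Gamma$, $M$ *reserve fields* worth $5/4$ to everyone, and enough worthless fields to make $k^{-\gamma}\le\eta/(3M)$. Dividing all values by $3M$ normalizes the game, so a $k^{-\gamma}$-NE is an $\eta$-NE for the undivided values. Fix such an equilibrium, and let $\mu$ be its restriction to the items.

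Consider player $i$. Let $u(t)$ be her payoff in $\Gamma$ from $t$ against $\mu_{-i}$. Let $\beta$ be her expected payoff from the reserve fields when she bids on none of them.

Raising a bid on a reserve field from $0$ to $b\ge1$ gains at most $b$. Indeed, it gains exactly $5/4-1/4=1$ if no opponent bids there. Otherwise it gains at most $5/8$ for $b=1$ and at most $5/4$ for $b\ge2$. So an allocation that restricts to $t$ earns at most
$$(u(t)+|t|)+\beta+(B_i-|t|)=u(t)+\beta+B_i.$$

Conversely, she can complete any $t$ by placing her remaining troops on distinct, uniformly random reserve fields. Each of these is free of opponents with probability at least $1-\Lambda/M$. She therefore earns at least $u(t)+\beta+B_i-\Lambda^2/M$.

Since $\Lambda^2/M\le\eta$, the profile $\mu$ is a $2\eta$-NE of $\Gamma$. Apply Lemma 2.4. ∎

## 4 Multiplayer Winner-Takes-All Blotto: The Frontier

> **Theorem 4.1** (Tie-breaking frontier). *Consider winner-takes-all Blotto with nonnegative player-specific rational values and unrestricted integer allocations.*
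>
> *(a) Under full rewards, with either all-zero convention and arbitrary budgets written in binary, an exact pure Nash equilibrium can be computed in polynomial time.*
>
> *(b) Under equal splitting, for every constant $\gamma>0$, computing a $k^{-\gamma}$-NE of a normalized game is PPAD-hard, even with five players and polynomially bounded budgets.*

### 4.1 Full rewards give a pure equilibrium

*Proof of Theorem 4.1(a).* Let $B^*$ be the largest budget.

If all-zero battlefields reward everyone, let all players put all their troops on battlefield 1. Everyone collects the other battlefields. A player who does not collect battlefield 1 has budget below $B^*$ and cannot obtain it.

Now suppose that all-zero battlefields reward nobody. If $B^*<k$, let player $i$ put one troop on each of her $B_i$ most valuable battlefields. She collects all of them, and no allocation collects more than $B_i$ battlefields.

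If $B^*\ge k$, let one player with budget $B^*$ play $\pi=(B^*-k+1,1,\dots,1)$. Every other player $i$ chooses a most valuable set $E$ with $\sum_{f\in E}\pi_f\le B_i$. She finds it by sorting battlefields $2,\dots,k$ and trying both options for battlefield 1. She bids $\pi_f$ on $E$ and places her other troops without exceeding $\pi$, which is possible because $B_i\le\sum_f\pi_f$. The first player collects everything. Every other player faces highest opposing bids $\pi$, so she is best responding. ∎

### 4.2 Equal splitting is hard for five players

#### 4.2.1 Roadmap

Fix a source game $(A,A')$ as in Theorem 2.3. By Lemma 3.2, it suffices to encode it in an all-pay game.

Two *primaries* $R$ and $C$ play the source game. An action is a set of items, called a *code*, and a primary plays it by bidding a threshold $c_f$ on each of its items. A row code and a column code share one item, whose values carry the source payoffs.

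Two *stabilizers* $S$ and $T$ compete for all these items. A bid $t<c_f$ must beat both of them, and succeeds with probability at most about $(t/c_f)^2$. This pushes a primary's bids to $0$ or $c_f$, and only a code then exhausts her budget. An *inspector* $J$ makes the primaries bid on codes so rarely that the stabilizers are barely disturbed.

#### 4.2.2 The moment code

Let $Q=q^4+1$. For $a,b\in\{1,\dots,q\}$, put
$$r_a=1+aQ+a^2Q^2,\qquad s_b=Q^3r_b.$$
The *code items* are the *pair items* $(a,b)$ and the *balancing items* $\rho_a$ and $\kappa_b$. With $n=2\sum_{a,b}(r_a+s_b)$, give them the weights
$$n_{ab}=r_a+s_b,\qquad n_{\rho_a}=n-\sum_b n_{ab},\qquad n_{\kappa_b}=n-\sum_a n_{ab}.$$

Let $F_R$ consist of all pair items and all $\rho_a$. *Row code* $a$ consists of $\rho_a$ and the items $(a,b)$ for all $b$. Define $F_C$ and the *column codes* in the same way, using $\kappa_b$.

**Lemma 4.2** (Codes). *A subset of $F_R$ has weight $n$ if and only if it is a row code. The same holds for $F_C$ and column codes.*

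*Proof.* Codes have weight $n$ by definition. All pair items together weigh $n/2$, and each balancing item weighs more than $n/2$. So a subset of $F_R$ of weight $n$ consists of exactly one $\rho_a$ and a set $E$ of pair items of weight $\sum_b n_{ab}$.

Summing over $(a',b')\in E$, the base-$Q$ digits of the weight of $E$ are
$$|E|,\quad\sum a',\quad\sum a'^2,\quad|E|,\quad\sum b',\quad\sum b'^2,$$
since each of these is at most $q^4$. Comparing the first three digits gives $|E|=q$, $\sum a'=qa$ and $\sum a'^2=qa^2$. Hence $\sum(a'-a)^2=0$, and $E$ is the whole of row $a$. For columns, use the last three digits. ∎

#### 4.2.3 The instance and its scales

Let $N$ be the total weight of all code items. It is polynomial in $q$, and $N>n\ge q^{20}$. Put
$$c_f=N^4n_f,\qquad D=N^4n,\qquad B=D+1,\qquad h=N^{-6},\qquad\delta=N^{-4}.$$
Thus $N^4\le c_f<B\le N^5$ and $\sum_f c_f=N^5$.

The all-pay game consists of the code items and two *participation items* $p_R,p_C$.

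| Player | Budget | Nonzero values |
|---|---|---|
| $R$ | $B$ | $N^{14}$ on $p_R$, and $w_f=4c_f+e_f$ on $f\in F_R$ |
| $C$ | $B$ | $N^{14}$ on $p_C$, and $4c_f+e'_f$ on $f\in F_C$ |
| $S$, $T$ | $N^5$ | $c_f-\frac14$ on every code item $f$ |
| $J$ | $B$ | $Z=2B/(1+h)$ on each of $p_R,p_C$ |

The perturbations are
$$e_{ab}=-2N^3A_{ab},\qquad e_{\rho_a}=2N^3\sum_bA_{ab}+2hN^4r_a,$$
$$e'_{ab}=-2N^3A'_{ab},\qquad e'_{\kappa_b}=2N^3\sum_aA'_{ab}+2hN^4s_b.$$
Every argument below is symmetric in $R$ and $C$, so we give it for $R$. Since $N^4r_a\le B$,
$$\sum_{f\in F_R}|e_f|=O(q^2N^3)=o(N^4),\qquad 3c_f\le w_f\le5c_f.\tag{1}$$

The source payoffs will enter at scale $hN^3=N^{-3}$. The errors, including those from items on which nobody bids, will total $O(q^2N^{-4})$.

The *neutral vector* of $R$ bids $B$ on $p_R$, and all her other bid vectors are *active*. *Codeword* $a$ bids $1$ on $p_R$ and $c_f$ on each item of row code $a$. It costs exactly $B$.

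**Fix a $\delta$-WSNE**, and let $x_R,x_C$ be the probabilities that the primaries are active. A supported bid exceeds the bidder's value by at most $\delta$, since she could cancel it. Therefore:

$(\ast)$ *Nobody bids on an item that is worthless to her, and the stabilizers bid at most $c_f-1$ on $f$.*

#### 4.2.4 Calibration by the inspector

**Lemma 4.3** (Calibration). *For $i\in\{R,C\}$, primary $i$ never bids $0$ on $p_i$, and $J$ bids only $0$ or $B$ there. Moreover $B\,|x_i-h|=O(N^{-4})$, and so $h/2\le x_i\le2h$.*

*Proof.* By $(\ast)$, only $R$ and $J$ bid on $p_R$. Let $\iota$ be the probability that $J$ bids $B$ there. The neutral vector has expected share $1-\iota/2$ of $p_R$. This item is worth $N^{14}$ to $R$, while her other values and her costs total $O(N^5)$. Hence
$$\text{every supported vector of }R\text{ has expected share at least }1-\iota/2-O(N^{-9})\text{ of }p_R.\tag{2}$$

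A zero bid has share at most $1/5$, so $R$ never bids $0$ on $p_R$. Likewise $C$ never bids $0$ on $p_C$. So $J$ earns $0$ by bidding nothing, and by bidding $B$ on $p_R$ she earns
$$Z\,\frac{1+x_R}{2}-B=\frac{B(x_R-h)}{1+h}.\tag{3}$$

*Upper bound.* If $\iota>0$, then (3) is at least $-\delta$. Since $Bh>2\delta$, this forces $x_R>0$. An active vector has expected share at most $1-\iota$, so (2) gives $\iota=O(N^{-9})$. This bound also holds when $\iota=0$.

By (2), $J$ then has expected share $O(N^{-9})$ of $p_R$, and similarly of $p_C$. Her expected payoff is thus at most $O(ZN^{-9})=O(N^{-4})$, and (3) exceeds it by at most $\delta$. Hence $B(x_R-h)\le O(N^{-4})$, and in particular $x_R\le2h$.

*Intermediate bids.* A bid of $J$ on $p_R$ strictly between $0$ and $B$ costs at least $1$ and brings at most $Zx_R=o(1)$. It is therefore not supported.

*Lower bound.* Suppose $\iota=0$, so that $J$ never bids on $p_R$. Then codeword $a$ wins $p_R$ and costs $B$, just as the neutral vector does, and does no worse on any other item. By $(\ast)$ it also wins $\rho_a$ outright, which gains at least $\frac45w_{\rho_a}>\delta$. So $R$ is never neutral, contradicting $x_R\le2h$. Thus $\iota>0$, and (3) gives $B(x_R-h)\ge-2\delta$. ∎

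#### 4.2.5 Two bounds from the stabilizers

For a code item $f$, let $G_f(t)$ be the expected share of a bid $t$ against the two stabilizers when the remaining two players bid zero. By $(\ast)$, $G_f(t)=1$ for $t\ge c_f$.

**Lemma 4.4** (Returns below the threshold). *Write $c=c_f$ and $V=c-\frac14$. For integers $0\le t<c$,*
$$G_f(t)\le\frac{t+1/3}{V}\qquad\text{and}\qquad G_f(t)\le\Big(\frac{t+2}{V}\Big)^2.$$

*Proof.* Let $X$ and $Y$ be the independent bids of $S$ and $T$ on $f$. Let $\varphi_S(t)$ be the expected payoff of $S$ on $f$, net of cost, from bidding $t$ against $Y$ when the other three players bid zero. Put $u_S=\max_{0\le t\le c}\varphi_S(t)$, and define $\varphi_T$ and $u_T$ likewise.

The other three players bid on $f$ with probability at most $x_R+x_C\le4h$. So $\varphi_S$ is within $4hV=o(1)$ of the true payoff on $f$. By $(\ast)$, $S$ can change her bid on $f$ to any number in $\{0,\dots,c\}$ without exceeding her budget. Hence every supported bid $t$ of $S$ satisfies $\varphi_S(t)\ge u_S-o(1)$. The same holds for $T$.

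*The lowest bid.* Let $\ell$ be the lowest bid supported by either stabilizer, say by $S$, and put $y=V\Pr[Y=\ell]$. Then
$$\varphi_S(\ell)\ge\varphi_S(\ell+1)-o(1)\ge y-\ell-1-o(1).$$

- If $\ell=0$, then $\varphi_S(\ell)=y/5$. So $y\le\frac54+o(1)$ and $u_S\le\frac14+o(1)$.
- If $\ell\ge1$, then $\varphi_S(\ell)=y/2-\ell$. So $y\le2+o(1)$ and $u_S\le o(1)$.

In both cases $u_S\le\frac13$.

*The highest bid.* If $T$ never bid $c-1$, then $\varphi_S(c-1)=V-(c-1)=\frac34>u_S$, which is impossible. So $c-1$ is a supported bid of $T$, and $u_T\le\frac34+o(1)\le1$.

*The bounds.* Ignoring $X$ can only increase a share, so $VG_f(t)\le\varphi_S(t)+t\le t+\frac13$. Next,
$$V\Pr[Y\le t]\le\varphi_S(t+1)+t+1\le t+2,$$
and likewise $V\Pr[X\le t]\le t+2$. Finally, $G_f(t)\le\Pr[X\le t]\Pr[Y\le t]$. ∎

#### 4.2.6 Canonicalization

**Lemma 4.5** (Only codewords are played). *Every supported active vector of a primary is a codeword.*

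*Proof.* Let $\psi_f(t)=w_fG_f(t)-t$. Consider a vector of $R$ that bids $t_0\in\{1,\dots,B-1\}$ on $p_R$ and $t_f$ on each $f\in F_R$. By $(\ast)$ and Lemma 4.3, every supported active vector has this form. All sums below are over $F_R$, and $\sum t_f\le D$.

Since $J$ bids only $0$ or $B$ on $p_R$, the vector earns
$$N^{14}(1-\iota)-t_0+\sum\psi_f(t_f)+o(1).\tag{4}$$
The error term accounts for $C$, whose effect is at most $x_C\sum w_f=O(1/N)$.

Now suppose the vector is supported. Let $\bar t_f\in\{0,c_f\}$ be a nearest endpoint to $t_f$, and let $d_f=|t_f-\bar t_f|$.

*Step 1: the rounded bids form a code.* For $t_f<c_f$, the second bound of Lemma 4.4 gives
$$c_fG_f(t_f)\le\frac{t_f^2}{c_f}+O(1)=t_f-\frac{t_f(c_f-t_f)}{c_f}+O(1)\le t_f-\frac{d_f}{2}+O(1).$$
For $t_f\ge c_f$ we have $c_fG_f(t_f)=t_f-d_f$, so the final bound holds too. With (1), this yields
$$\sum\psi_f(t_f)\le3\sum t_f-2\sum d_f+o(N^4).$$

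For a codeword, the sum on the left is at least $3D-o(N^4)$. Comparing the two vectors in (4) gives
$$3\Big(D-\sum t_f\Big)+2\sum d_f=o(N^4),$$
and both terms are nonnegative. Hence $|D-\sum\bar t_f|=o(N^4)$. Both $D$ and $\sum\bar t_f$ are multiples of $N^4$, so they are equal. By Lemma 4.2, the items with $\bar t_f=c_f$ form some row code $a$.

*Step 2: every difference from codeword $a$ loses at least $1/4$ in (4).* There are three cases.

- An excess troop on $p_R$, or on an item of the code, costs $1$ and brings nothing.
- Suppose $f$ is in the code and $t_f<c_f$. The first bound of Lemma 4.4 and $w_f\ge3c_f$ give
$$\psi_f(c_f)-\psi_f(t_f)\ge3\Big(c_f-t_f-\frac7{12}\Big)-(c_f-t_f)\ge\frac14.$$
- Suppose $f$ is outside the code and $t_f\ge1$. Then $t_f=d_f=o(c_f)$, and the second bound gives $w_fG_f(t_f)=O(t_f^2/c_f)=o(t_f)$. So $\psi_f(t_f)\le-\frac12\le\psi_f(0)-\frac12$.

Since $\frac14-o(1)>\delta$, the vector is codeword $a$. ∎

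#### 4.2.7 Payoff transfer and decoding

*Proof of Theorem 4.1(b).* Let $\sigma$ and $\tau$ be the distributions of the codewords of $R$ and $C$, conditional on being active. They are well defined by Lemmas 4.3 and 4.5.

Codeword $a$ wins every item of its code outright, except that it splits $(a,b)$ when $C$ plays codeword $b$. That event has probability $x_C\tau_b$. The total value of the code and the loss from the split are
$$4D+2hN^4r_a\qquad\text{and}\qquad\tfrac12w_{ab}=2N^4r_a+2N^4s_b-N^3A_{ab}.$$
Every other $f\in F_R$ contributes at most $w_fG_f(0)=O(N^{-4})$, by the second bound of Lemma 4.4. The share of $p_R$, the cost $B$ and the terms in $s_b$ do not depend on $a$. So codeword $a$ earns
$$\text{const}+2N^4r_a(h-x_C)+x_CN^3(A\tau)_a+O(q^2N^{-4}).$$

By Lemma 4.3 and $N^4r_a\le B$, the second term is $O(N^{-4})$, and $x_CN^3\ge N^{-3}/2$. Every supported codeword is within $\delta=N^{-4}$ of every other codeword's payoff or better. Hence every $a$ in the support of $\sigma$ satisfies
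$$(A\tau)_a\ge\max_{a'}(A\tau)_{a'}-O(q^2/N)\ge\max_{a'}(A\tau)_{a'}-1/q.$$
The same argument applies to $C$, so $(\sigma,\tau)$ is a $1/q$-NE of $(A,A')$.

The values and budgets of the all-pay game sum to $O(N^{14})$, and $1/\delta=N^4$. Both are polynomial in $q$, so Lemma 3.2 and Theorem 2.3 complete the proof. ∎

## 5 Two-Player Hardness with Monotone Payoffs

The other two hardness theorems of [PK26] concern two players. On each battlefield, a player receives an arbitrary payoff $u(x,y)\ge0$ that depends on her bid $x$ and the opposing bid $y$. It is *monotone* if it is nondecreasing in $x$ and nonincreasing in $y$. The constructions below are streamlined versions of those in [PK26].

Part (a) uses a theorem of Batziou et al. [Bat26]. It states that computing an inverse-polynomial approximate NE is PPAD-hard for square $0/1$ matrices $A,A'$ with at most three ones in each row and column.

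> **Theorem 5.1** ([PK26, Theorems 4.1 and 5.2]). *Computing an inverse-polynomial approximate NE of a normalized two-player Blotto game with monotone payoffs is PPAD-hard in each of the following cases.*
>
> *(a) There are two battlefields, and each map $x\mapsto u(x,y)$ has at most four constant pieces.*
>
> *(b) Every payoff has the form $\mathbf 1\{x\ge c\}\,(\alpha+z\,\mathbf 1\{y<c\})$ with $\alpha,z\ge0$.*

*Proof.* We describe player 1. Player 2 is symmetric.

(a) Index the actions of the sparse game by $0,\dots,m$. Give both players budget $m$, and identify action $i$ with the allocation $(i,m-i)$. The two battlefield payoffs are
$$u_1(x,y)=\sum_{l\le x}A_{l,y}+3(m-y),\qquad u_2(x,y)=\sum_{l\ge m-x}A_{l,m-y}+3(m-y).$$
Each sum lies in $\{0,1,2,3\}$ and is nondecreasing in $x$. So both payoffs are monotone and have at most four pieces. At the profile $(i,j)$ they total $A_{ij}+\sum_lA_{lj}+3m$, in which only $A_{ij}$ depends on $i$. Divide by $3m+4$ to normalize.

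(b) Use the code items of Section 4.2.2 as battlefields, with thresholds $n_f$ and both budgets equal to $n$. Put $H=q^2+1$, and choose the coefficients as follows:

- on $(a,b)$, take $\alpha=Hn_{ab}$ and $z=1-A_{ab}$;
- on $\rho_a$, take $\alpha=Hn_{\rho_a}+\sum_bA_{ab}$ and $z=0$;
- on $\kappa_b$, take $\alpha=z=0$.

Bidding the thresholds of a row code earns at least $Hn$. By Lemma 4.2, any other allocation reaches thresholds in $F_R$ of total at most $n-1$. It therefore earns at most $H(n-1)+q^2=Hn-1$. So a $1/q$-WSNE uses only codes.

Row code $a$ earns $Hn+q-1+A_{ab}$ against column code $b$, so such an equilibrium is a $1/q$-NE of $(A,A')$. All payoffs are polynomial in $q$. Normalization and Lemma 2.4 finish the proof. ∎

## 6 Conclusions and discussion

Five-player hardness needs little information about the individual contests: one stabilizer makes a profit of at most $1/3$ on each item, and the other at most $1$. Together with the known PPAD membership [BG26a, Theorem 5.2; PK26, Corollary 3.2], Theorem 4.1(b) gives PPAD-completeness. We have not revisited that membership proof or the fixed-rank algorithm of [PK26].

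Our argument gives each of the five players a separate job. It would be interesting to know whether bounds as crude as those of Lemma 4.4 can also prove the two-player theorem of [BG26b].
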